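\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\newcommand{\git}{/\!/}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bk}{\bar{k}}

\begin{document}

\title{Green's theorem and a character formula for Hall modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hall modules, quivers with involution, character formulas.}
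\subjclass[2020]{Primary 16G20; Secondary 17B37}

\begin{abstract}
We prove an analogue of Green's formula for the Hall module of a finitary abelian category with duality, and show that it holds if and only if the category is hereditary. For a quiver with involution, it makes the Hall module a semisimple module over a $\sigma$-analogue of the entire Hall algebra. We compute the character of every irreducible summand by a formula of Weyl--Kac--Borcherds type. No restriction is placed on the quiver or on the duality.
\end{abstract}

\maketitle

\section*{Introduction}

The structure theory of Ringel's Hall algebra \cite{Ri} of a hereditary category rests on Green's theorem \cite{Gr}, which relates its product and coproduct. For a quiver $Q$, this theorem identifies the whole Hall algebra $\cH_Q$ with half of a quantum Borcherds algebra \cite{SV}. When the category has a duality, Young \cite{Y1} showed that the self-dual objects span a module and comodule over the Hall algebra, the Hall module. For a loopless quiver with involution $\sigma$, he proved that the actions and coactions of the vertex simples satisfy the relations of the Enomoto--Kashiwara algebra $B_\sigma(\mathfrak g_Q)$ \cite{EK}. He decomposed the Hall module $\cM_Q$ into irreducible highest weight modules and made this decomposition explicit in finite type. The compatibility of the full action and coaction was left as a problem, which is raised again in \cite{Y2}.

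In this paper we determine this compatibility and compute the characters of the resulting irreducible modules. Section \ref{sec:green} treats an arbitrary finitary abelian category with duality. Theorem \ref{thm:green} is an inequality between self-dual Hall numbers, which is always an equality precisely when the category is hereditary. In that case it takes the form
\[
\rho(x\star m)=\sum v^{(x_2+x_3,m_1)+(x_2,Sx_3)}\;x_1m_1S(x_3)\otimes x_2\star T_{x_3}m_2 ;
\]
see Theorem \ref{thm:YD}. The main step turns a transversal pair of isotropic subobjects into an ordinary extension problem.

In Section \ref{sec:quiver} we turn to quivers, with loops allowed. To each $\sigma$-stable set $J$ of primitive generators of $\cH_Q$ we attach an algebra $\cB_J$, and in Theorem \ref{thm:decomp} we decompose $\cM_Q$ into irreducible $\cB_J$-modules. The vertex simples give the decomposition of \cite{Y1}. The set of all generators gives a decomposition whose summands are the cyclic $\cH_Q$-modules generated by fully cuspidal elements.

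Section \ref{sec:char} contains our main application. Theorem \ref{thm:char} gives the character of every summand, for every $Q$, every duality and every $J$. The relevant reflection group is in general a proper subgroup of the folded Weyl group. The reflections at $\sigma$-fixed vertices instead permute the summands, which gives a symmetry of their multiplicities. There are also three explicit families of imaginary corrections. The theorem determines the multiplicities from the numbers of self-dual representations, and Proposition \ref{prop:mult} gives a closed formula for graphs without loops or multiple edges.

Identities of the above shape are known in other settings. Van Leeuwen \cite{vL} treated the Jordan quiver. Young \cite{Y2} proved degenerate versions, over $\mathbb F_1$ and for constructible functions, and noted their resemblance to the Yetter--Drinfeld condition. DeHority and Latyntsev \cite{DL} proved a cohomological version. Recently Bu and Hennecart \cite{BH} established a Mackey formula for sheaves on smooth stacks, and for quivers Theorem \ref{thm:YD} should be regarded as its counterpart for functions. What Section \ref{sec:green} adds is a proof for all hereditary categories, with no moduli stack or ground field, and the converse. The irreducible $B_\sigma(\mathfrak g_Q)$-modules were realized geometrically in \cite{En,VV}, and explicit bases for highest weight zero appear in \cite{EK,Pr}. We know of no earlier general character formula, even for these modules. Our proof adapts the Casimir argument of Kac and Borcherds \cite{Ka,Bo}, together with Mathieu's twisted localization \cite{Ma}.

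\textbf{Notations and assumptions:} Categories are essentially small and finitary, meaning that all groups $\Hom$ and $\Ext^1$ are finite. As in \cite{Y1} we exclude characteristic two, so these groups have odd order. Hereditary means that the Yoneda groups $\Ext^2$ vanish. The cardinality of a groupoid is $\sum_x|\mathrm{Aut}(x)|^{-1}$, summed over isomorphism classes. It can be computed by summing over the homotopy fibres of any functor.

\section{Hall algebras and Hall modules}

We follow \cite[\S\S1--2]{Y1}. Let $\cA$ be an abelian category with an exact contravariant functor $S$ and an isomorphism $\Theta:1\to S^2$ such that $S(\Theta_U)\Theta_{SU}=1$. A self-dual object is an object $N$ with an isomorphism $\psi:N\to SN$ such that $S(\psi)\Theta_N=\psi$. A subobject $U\subset N$ is isotropic if $U\subset U^\perp$, and then $N\git U=U^\perp/U$ is self-dual. The hyperbolic object $U\oplus SU$ is written $H(U)$.

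Let $F^X_{U_1,\dots,U_n}$ count the filtrations of $X$ with successive quotients $U_1,\dots,U_n$, starting from the bottom. Let $G^N_{U,M}$ count the isotropic subobjects of $N$ isomorphic to $U$ with reduction isometric to $M$. For given $U,M$, it is non-zero for only finitely many $N$ \cite[Lemma 2.3]{Y1}. Write $a(U)$ and $a_S(M)$ for the numbers of automorphisms and isometries. The duality acts as an involution on $\Ext^i(SU,U)$, and we mark its eigenspaces by $\pm$. Put
\[
\se(V,U)=\frac{|\Ext^1(V,U)|}{|\Hom(V,U)|},\qquad
\se_S(U)=\frac{|\Ext^1(SU,U)^+|}{|\Hom(SU,U)^-|}.
\]

Suppose that $\cA$ is hereditary. Fix a real number $q>1$ and put $v=\sqrt q$. Define $\se(V,U)=q^{-\langle V,U\rangle}$, $\se_S(U)=q^{-\cE(U)}$ and $(U,V)=\langle U,V\rangle+\langle V,U\rangle$. For an extension $W$ of $V$ by $U$ we have
\begin{equation}\label{eq:E}
\langle SU,SV\rangle=\langle V,U\rangle,\qquad \cE(W)=\cE(U)+\cE(V)+\langle SU,V\rangle .
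\end{equation}
The second identity is proved in \cite[Theorem 2.6]{Y1} for linear categories; for the general case see the remark after Lemma \ref{lem:complete}.

The Hall algebra $\cH$ and the Hall module $\cM$ are the real vector spaces on the isomorphism and isometry classes, with
\[
[U][V]=v^{\langle V,U\rangle}\sum_XF^X_{U,V}[X],\qquad
[U]\star[M]=v^{\langle M,U\rangle+\cE(U)}\sum_NG^N_{U,M}[N].
\]
They carry positive definite forms for which these bases are orthogonal, with squared lengths $a(U)^{-1}$ and $a_S(M)^{-1}$. The coproduct $\Delta$ and the coaction $\rho$ are the adjoints of the product and the action, and take values in formal sums. The map $S[U]=[SU]$ is an isometric anti-involution of $\cH$.

\section{Green's theorem for Hall modules}\label{sec:green}

\subsection{An identity for self-dual Hall numbers}

For objects $A,B,D$ and a self-dual object $Z$, put
\[
\omega=\se(SD,B)\,\se(Z,A)\,\se(SB,A)\,\se(SD,A)\,\se_S(A).
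\]

\begin{Thm}\label{thm:green}
For all objects $U,V$ and self-dual objects $X,Y$,
\begin{multline}\label{eq:green}
a(U)a(V)a_S(X)a_S(Y)\sum_N\frac{G^N_{U,X}G^N_{V,Y}}{a_S(N)}\\
\le\sum_{A,B,C,D,Z}\omega\,a(A)a(B)a(C)a(D)a_S(Z)\,F^U_{A,B,C}F^V_{A,D,SC}G^X_{D,Z}G^Y_{B,Z}.
\end{multline}
Equality holds for all $U,V,X,Y$ if and only if $\cA$ is hereditary.
\end{Thm}

As in \cite{Y1}, a \emph{cross} is a self-dual object $N$ with isotropic embeddings of $U$ and $V$ and isometries $N\git U\simeq X$, $N\git V\simeq Y$. The left side of \eqref{eq:green} is the cardinality of the groupoid of crosses.

A \emph{frame} consists of a filtration of $U$ with quotients $A,B,C$, a filtration of $V$ with quotients $A,D,SC$, and isotropic subobjects $D\subset X$ and $B\subset Y$ with a common reduction $Z$. The identifications between objects bearing the same letter are part of the data. The right side of \eqref{eq:green} is the sum of $\omega$ over the set of frames.

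A cross determines a frame. Namely, put $U_1=U\cap V^\perp$ and $V_1=V\cap U^\perp$, and take
\[
A=U\cap V,\quad B=U_1/A,\quad C=U/U_1,\quad D=V_1/A,\quad Z=\frac{U^\perp\cap V^\perp}{U_1+V_1}.
\]
The form on $N$ identifies $V/V_1$ with $SC$. We count the crosses over a given frame in three steps. The first is Grothendieck's lemma on \emph{extensions panach\'ees} \cite[\S9.3]{SGA}.

\begin{Lem}\label{lem:extend}
Let $K\subset M$ and let $\eta$ be an extension of $K$ by $A$. Consider the groupoid of extensions of $M$ by $A$ whose restriction to $K$ is identified with $\eta$. It is non-empty if and only if the Yoneda product of $\eta$ and $[M]$ vanishes in $\Ext^2(M/K,A)$. In that case it is a torsor over the groupoid of extensions of $M/K$ by $A$, and has cardinality $\se(M/K,A)$.
\end{Lem}

\begin{proof}
The criterion follows from the long exact sequence. Subtracting a fixed solution, by Baer sum, reduces the rest to the case of split $\eta$. An extension of $M$ with a splitting over $K$ is the same as an extension of $M/K$.
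\end{proof}

The second step refines \cite[Theorem 2.9]{Y1}; see also \cite{Be}.

\begin{Lem}\label{lem:complete}
Let $E$ be an extension of a self-dual object $M$ by $A$. Consider the groupoid of self-dual objects $N\supset E$ such that $E=A^\perp$ and the form induced on $M$ is the given one. It is empty or has cardinality $\se_S(A)$. It is non-empty if $\cA$ is hereditary.
\end{Lem}

\begin{proof}
The form on $M$ embeds $M$ in $SE$, with quotient $SA$. Let $\mathcal P$ be the groupoid of Lemma \ref{lem:extend} for $M\subset SE$ and $\eta=E$. Its objects are diagrams $E\to N\to SE$ that lift the pulled back form $E\to SE$ and make $A\xrightarrow{i}N\to SE$ and $E\to N\xrightarrow{p}SA$ short exact. The duality acts on $\mathcal P$. We must count objects of $\mathcal P$ together with a symmetric isomorphism $\psi$ to their dual.

Assume $\mathcal P\ne\emptyset$. The translate of $N$ by an extension $A\xrightarrow{i'}\Gamma\xrightarrow{p'}SA$ is the middle homology of
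\[
A\xrightarrow{(i,-i')}N\oplus\Gamma\xrightarrow{(p,-p')}SA .
\]
This description is self-dual. Hence the duality acts on the $\Ext^1(SA,A)$-torsor $\pi_0\mathcal P$ by an affine involution with linear part $S$. The group has odd order, so there are exactly $|\Ext^1(SA,A)^+|$ fixed classes.

For a fixed class, the isomorphisms to the dual form a $\Hom(SA,A)$-torsor under $\psi\mapsto\psi+S(p)\Theta_Afp$. Transposition is an affine involution of this torsor with linear part $f\mapsto\Theta_A^{-1}S(f)$. So there are $|\Hom(SA,A)^+|$ symmetric isomorphisms. Dividing by the number $|\Hom(SA,A)|$ of automorphisms in $\mathcal P$ gives $\se_S(A)$.
\end{proof}

\begin{Rem}
Let $\cA$ be hereditary and let $W$ be an extension of $V$ by $U$. Count the self-dual objects with Lagrangian $W$, first directly and then by reducing along $U$. The two lemmas give $\se_S(W)=\se_S(V)\se(SV,U)\se_S(U)$, which is \eqref{eq:E}.
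\end{Rem}

Now fix a frame with $A=0$, and put $X'=D^\perp\subset X$ and $Y'=B^\perp\subset Y$. The object $R=(X/D)\times_{SD}SV$ contains $Z\oplus C$, with quotient $SD$.

\begin{Lem}\label{lem:transversal}
The groupoid of crosses over this frame is equivalent to the groupoid of extensions $P$ of $R$ by $B$ whose restriction to $Z\oplus C$ is identified with the pushout $Y'\sqcup_BU$.
\end{Lem}

\begin{proof}
Such an extension comes with short exact sequences $U\to P\to X/D$ and $Y'\to P\to SV$. Their duals are $X'\to SP\to SU$ and $V\to SP\to Y/B$. Put
\[
\tilde U=P\times_{X/D}X,\qquad \tilde V=SP\times_{Y/B}Y .
\]
Give $\tilde U\oplus\tilde V$ the form restricted from $X\oplus Y\oplus H(P)$, and let $N$ be its quotient by the radical. This is a self-dual object.

Dualizing the two fibre product conditions shows that the orthogonal of $\tilde U\oplus\tilde V$ in $X\oplus Y\oplus P\oplus SP$ is the image of $X'\oplus Y'$ under $(x,y)\mapsto(x,-y,y,-x)$. The radical is therefore $K=X'\times_ZY'$, embedded antidiagonally. Thus $N=\tilde U\sqcup_K\tilde V$.

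The subobject $U=\ker(\tilde U\to X)$ is orthogonal to $\tilde U$. Its orthogonal in $\tilde V$ is the preimage of $X'\subset SP$, which is $K$. So $U^\perp=\tilde U$ and $N\git U=X$. In the same way $V^\perp=\tilde V$ and $N\git V=Y$. Moreover $U\cap V=(\tilde U+\tilde V)^\perp=0$, $U\cap K=B$ and $V\cap K=D$, and the pairing between $U$ and $V$ is $U\to P\to SV$. Hence $N$ is a cross over the given frame, and $U^\perp/D=P$.

Conversely, given a cross over the frame, put $P=U^\perp/V_1$. Since $U^\perp+V^\perp=N$, it has the two exact sequences above, and the form identifies $V^\perp/U_1$ with $SP$. Since $U\cap V=0$, the natural maps $U^\perp\to\tilde U$ and $V^\perp\to\tilde V$ are isomorphisms. The surjection $U^\perp\oplus V^\perp\to N$ pulls the form of $N$ back to the one used above. So the two functors are quasi-inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}]
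Fix a frame. A cross $N$ over it reduces to a cross $\bar N=N\git A$ over the induced frame on $(\bar U,\bar V,X,Y)$, where $\bar U=U/A$ and $\bar V=V/A$. By Lemmas \ref{lem:transversal} and \ref{lem:extend}, the groupoid of such $\bar N$ has cardinality $\se(SD,B)$ or $0$.

To recover $N$ from $\bar N$, we first choose an extension $A^\perp$ of $\bar N$ by $A$, identified over $\bar U\oplus\bar V$ with $U\sqcup_AV$. We then complete it as in Lemma \ref{lem:complete}. These choices contribute $\se(\bar N/(\bar U\oplus\bar V),A)$ and $\se_S(A)$, or else $0$. The object $\bar N/(\bar U\oplus\bar V)$ is dual to $K=X'\times_ZY'$, so it has a filtration with quotients $Z,SB,SD$. By the long exact sequence, $\se(-,A)$ is submultiplicative on extensions, and multiplicative if $\cA$ is hereditary.

The crosses over the frame therefore have cardinality at most $\omega$. If $\cA$ is hereditary, no choice is obstructed and the cardinality is $\omega$. Summing over frames proves \eqref{eq:green} and one implication.

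Suppose that equality always holds. The left side of \eqref{eq:green} is finite, so every frame comes from a cross. Any class in $\Ext^2(D',B)$ is the splice of two extensions $B\to E_1\to O$ and $O\to E_2\to D'$. Take the frame with
\[
A=C=0,\quad U=B,\quad V=D=SD',\quad Y=H(E_1),\quad X=H(E_2),\quad Z=H(O).
\]
Here $Y'=E_1\oplus SO$ and $R=E_2\oplus SO$. The obstruction of Lemma \ref{lem:extend} to the existence of $P$ is thus the given class, which must vanish.
\end{proof}

\subsection{Compatibility of the action and coaction}

Let $\cA$ be hereditary. For $\alpha$ in the Grothendieck group, put
\[
T_\alpha[M]=v^{(\alpha,M)+\cE(\alpha)+\cE(S\alpha)}[M].
\]
Write $(\Delta\otimes1)\Delta x=\sum x_1\otimes x_2\otimes x_3$ and $\rho(m)=\sum m_1\otimes m_2$ with homogeneous factors. In exponents and subscripts, an element stands for its degree.

\begin{Thm}\label{thm:YD}
For $x\in\cH$ and $m\in\cM$,
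\[
\rho(x\star m)=\sum v^{(x_2+x_3,m_1)+(x_2,Sx_3)}\;x_1m_1S(x_3)\otimes x_2\star T_{x_3}m_2 .
\]
\end{Thm}

\begin{proof}
Take $x=[U]$ and $m=[X]$, and pair both sides with $[V]\otimes[Y]$. The left side becomes $([U]\star[X],[V]\star[Y])$, which we expand by Theorem \ref{thm:green}. The sum is finite, since there are finitely many crosses. Its term indexed by $(A,B,C,D,Z)$ has the same Hall numbers and automorphism factors as the term on the right with $(x_1,x_2,x_3,m_1,m_2)=([A],[B],[C],[D],[Z])$.

On the left, this term carries $v$ to the power
\[
\langle X,U\rangle+\cE(U)+\langle Y,V\rangle+\cE(V)-2\bigl(\langle Z+SB+SD,A\rangle+\cE(A)+\langle SD,B\rangle\bigr).
\]
On the right, the twists in the products, the action and their adjoints contribute
\[
\langle B+C+D+SC,A\rangle+\langle C,B\rangle+\langle SC,D\rangle+\langle Z,B+D\rangle+\cE(B)+\cE(D).
\]
Substitute $U=A+B+C$, $V=A+D+SC$, $X=Z+D+SD$ and $Y=Z+B+SB$, and use \eqref{eq:E}. The difference of the two exponents is
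\[
(B+C,D)+(B,SC)+(C,Z)+\cE(C)+\cE(SC),
\]
as required.
\end{proof}

\section{Hall modules from quivers with involution}\label{sec:quiver}

Let $Q$ be a finite quiver, possibly with loops, with a contravariant involution $\sigma$. Let $\cA=Rep_{\mathbb F_q}(Q)$, with any of the dualities of \cite[\S3.2]{Y1}. Thus a self-dual representation carries a non-degenerate form pairing $M_u$ with $M_{\sigma u}$, for which the maps along $a$ and $\sigma a$ are adjoint up to prescribed signs. We call the duality \emph{linear} if the form is bilinear and \emph{unitary} if it is sesquilinear.

We grade $\cH$ and $\cM$ by dimension vectors and write $\epsilon_u$ for the unit vectors. The function $\cE$ depends only on the dimension vector, and in the linear case it is given over any field by the formula of \cite[Proposition 3.3]{Y1}. In the unitary case a trace zero scalar exchanges the two eigenspaces, so $\cE(\alpha)=\frac12\langle\sigma\alpha,\alpha\rangle$. By \eqref{eq:E}, the pairing $(d,d')$ of two $\sigma$-invariant vectors is even.

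\subsection{The $\sigma$-analogue of the Hall algebra}

The primitive elements of $\cH$ form the orthogonal complement of the decomposable elements in positive degrees, so they generate $\cH$ and are stable under $S$. Choose an orthonormal basis $\{F_i\}_{i\in I}$ of them, with $F_i$ of degree $\alpha_i$, such that $SF_i=\varsigma_iF_{\sigma i}$ for an involution $\sigma$ of $I$ and signs $\varsigma_i$. We arrange that $\sigma i=i$ whenever $\sigma\alpha_i=\alpha_i$, and that $\varsigma_i=1$ otherwise. Put $a_{ij}=(\alpha_i,\alpha_j)$.

Call $i$ \emph{rigid} if $\alpha_i=\epsilon_u$ for a loopless vertex $u$. We then identify $i$ with $u$ and have $\varsigma_i=1$. For $J\subset I$, let $\cH_J$ be the subalgebra generated by the $F_i$ with $i\in J$.

\begin{Thm}[\cite{SV}; see also \cite{BS}]\label{thm:SV}
We have $a_{ij}\le0$ for $i\ne j$. We have $a_{ii}=2$ if $i$ is rigid and $a_{ii}\le0$ otherwise. The algebra $\cH_J$ is presented by the quantum Serre relations at the rigid indices and the relations $[F_i,F_j]=0$ for $a_{ij}=0$. Its $\mathbb Z^J$-graded dimension is that of the enveloping algebra of the positive part of the Borcherds algebra of $(a_{ij})_{i,j\in J}$.
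\end{Thm}

Each $\epsilon_u$ is the degree of a generator, so $(\alpha_i,\epsilon_u)\le0$ for all $u$ when $i$ is not rigid.

Let $\partial_i$ and $\partial_i'$ be the adjoints of left and right multiplication by $F_i$. By Green's theorem,
\[
\partial_i(F_jy)=\delta_{ij}y+v^{a_{ij}}F_j\partial_iy,\qquad
\partial'_i(F_jy)=\delta_{ij}v^{(\alpha_i,y)}y+F_j\partial'_iy .
\]
These rules also define $\partial_i,\partial_i'$ on the free algebra, where they preserve the ideal of relations.

From now on fix a $\sigma$-stable subset $J\subset I$, and put $b_{ij}=a_{ij}+a_{i,\sigma j}$.

\begin{Def}
The algebra $\cB_J$ has generators $E_i$, $F_i$ and commuting invertible generators $T_i=T_{\sigma i}$, for $i\in J$. The relations are
\begin{equation}\label{eq:rel}
E_iF_j=v^{a_{ij}}F_jE_i+\delta_{ij}+\delta_{i,\sigma j}T_i,\qquad T_iF_j=v^{b_{ij}}F_jT_i,
\end{equation}
the relations of $\cH_J$ among the $F_i$, and the images of all of these under the anti-involution $\dagger$ that exchanges $E_i$ with $F_i$ and fixes $T_i$.
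\end{Def}

If $Q$ is loopless and $J=Q_0$, this is $B_\sigma(\mathfrak g_Q)$ specialized at $v^{-1}$, as in \cite{Y1}. By induction, \eqref{eq:rel} gives
\begin{equation}\label{eq:comm}
E_jy=v^{(\alpha_j,y)}yE_j+\partial_jy+v^{(\alpha_j,\,y-\sigma\alpha_j)}(\partial'_{\sigma j}y)T_j
\end{equation}
for every word $y$ in the $F_i$.

Let $L$ be the free abelian group on the orbits $\bi=\{i,\sigma i\}\subset J$, with positive cone $L_+$ and symmetric form $\bi\cdot\bj=b_{ij}$. We write $\beta=\sum\beta_i\bi$, with one term for each orbit. Characters of $L$-graded spaces are series in the symbols $e^{-\beta}$.

Let $t=(t_i)$ be a $\sigma$-invariant family of non-zero real numbers. There is a Verma module $M(t)=\cH_J\xi$, free over $\cH_J$, with $E_i\xi=0$ and $T_i\xi=t_i\xi$. Indeed, \eqref{eq:comm} defines operators satisfying \eqref{eq:rel} on the free algebra, and they descend to $\cH_J$. If $y$ is a relation of $\cH_J$, then the image of \eqref{eq:comm} under $\dagger$ shows, by induction on the degree of $y$, that $y^\dagger$ commutes with each $F_j$ up to a scalar. Hence $y^\dagger$ acts by zero.

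The module $M(t)$ has a $\dagger$-contravariant form with $(\xi,\xi)=1$. Its quotient $V(t)$ by the radical is its irreducible $L$-graded quotient. For $\sigma$-invariant $d\in\mathbb Z^{Q_0}$, put
\[
\lambda_i(d)=-(d,\alpha_i)-\cE(\alpha_i)-\cE(\sigma\alpha_i),\qquad t_i(d)=\varsigma_iv^{-\lambda_i(d)},\qquad V(d)=V(t(d)).
\]

\begin{Thm}\label{thm:decomp}
The operators $F_i\star(-)$, their adjoints $E_i$ and $T_i=\varsigma_iT_{\alpha_i}$ make $\cM$ a $\cB_J$-module. If $\mathcal C_d\subset\cM_d$ is the common kernel of the $E_i$, $i\in J$, then the action induces an orthogonal decomposition
\[
\cM\simeq\bigoplus_dV(d)\otimes\mathcal C_d .
\]
\end{Thm}

\begin{proof}
For the primitive element $F_j$, Theorem \ref{thm:YD} reads
\[
\rho(F_j\star m)=\sum F_jm_1\otimes m_2+v^{(\alpha_j,m_1)}\bigl(m_1\otimes F_j\star m_2+m_1F_{\sigma j}\otimes T_jm_2\bigr).
\]
Pair the first factor with $F_i$. Since $F_i$ is orthogonal to decomposable elements, we obtain the first relation in \eqref{eq:rel}. The other relations follow from the grading, the module axiom and adjointness.

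The space $\bigoplus_d\mathcal C_d$ is the orthogonal complement of $\sum_iF_i\star\cM$, so it generates $\cM$. For $\xi\in\mathcal C_d$, $\xi'\in\mathcal C_{d'}$ and $x,y\in\cH_J$, the relations give $(x\star\xi,y\star\xi')=(x,y)_{t(d)}(\xi,\xi')$, where $(\cdot,\cdot)_{t(d)}$ is the contravariant form. The form on $\cM$ is positive definite, so the decomposition follows.
\end{proof}

Put $m_d=\dim\mathcal C_d$. For a unit vector $\xi\in\mathcal C_d$ we have $\|F_i\xi\|^2=1+t_i$ if $\sigma i=i$, and $\|(F_i-F_{\sigma i})\xi\|^2=2-2t_i$ otherwise. Hence, when $m_d\ne0$,
\begin{equation}\label{eq:pos}
\lambda_i(d)<0\quad\Longrightarrow\quad\sigma i=i\text{ and }t_i(d)>0 .
\end{equation}

\subsection{A Casimir operator}

Given $t$, write $|t_i|=v^{-\lambda_i}$. Adjoin to $L\otimes\mathbb R$ a vector $\Lambda$ with $\Lambda\cdot\bi=\lambda_i+\frac12b_{ii}$ and $\Lambda\cdot\Lambda=0$. Define the \emph{numerator} of $V(t)$ by
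\[
N_\Lambda=e^\Lambda\,\frac{\ch V(t)}{\ch\cH_J}=\sum_{\beta\in L_+}c(\beta)e^{\Lambda-\beta}.
\]

\begin{Prop}\label{prop:casimir}
If $c(\beta)\ne0$, then $(2\Lambda-\beta)\cdot\beta=0$.
\end{Prop}

\begin{proof}
Let $\mathsf s$ be the braided antipode of $\cH_J$, so that $\mathsf s(F_i)=-F_i$ and $\mathsf s(xy)=v^{(x,y)}\mathsf s(y)\mathsf s(x)$. Put $\Omega=\sum_y\mathsf s(y)y^\dagger$, summed over a homogeneous orthonormal basis of $\cH_J$. This analogue of Alvis--Curtis duality acts on every quotient of $M(t)$.

By adjointness, $\sum y\otimes\partial_jy=\sum F_jy\otimes y$ and $\sum y\otimes\partial'_jy=\sum yF_j\otimes y$. The image of \eqref{eq:comm} under $\dagger$ therefore gives
\[
\Omega F_j=\sum_y\Bigl(v^{(\alpha_j,y)}\mathsf s(y)F_j+\mathsf s(F_jy)+v^{(\alpha_j,y)}\mathsf s(yF_{\sigma j})T_j\Bigr)y^\dagger=-F_{\sigma j}T_j\Omega ,
\]
the first two terms cancelling. It follows that $\Omega^2$ acts in degree $\beta$ by $v^{-(2\Lambda-\beta)\cdot\beta}$. On a vector killed by all $E_i$ it acts by $1$.

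So every irreducible subquotient of $M(t)$ is generated in a degree $\beta$ with $(\Lambda-\beta)^2=\Lambda^2$. The same holds for the Verma modules with the weights $\Lambda-\beta$. Inverting the resulting unitriangular system, as in \cite[\S9.8]{Ka}, proves the claim.
\end{proof}

We record two elementary facts. Call two distinct orbits \emph{adjacent} if $b_{ij}\ne0$. The contravariant form in degree $\beta$ involves only the generators in the support of $\beta$. Generators in non-adjacent orbits commute, and the form factors accordingly. Hence
\begin{equation}\label{eq:factor}
c(\beta)=\prod c(\beta'),
\end{equation}
where $\beta'$ runs over the restrictions of $\beta$ to the connected components of its support. Each factor can be computed with $J$ replaced by that component.

Secondly, suppose that $\sigma i=i$, $E_i\eta=0$ and $T_i\eta=\tau\eta$. With $p=v^{a_{ii}}$ we have
\begin{equation}\label{eq:string}
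E_iF_i^n\eta=(1+p+\dots+p^{n-1})(1+p^{n-1}\tau)F_i^{n-1}\eta .
\end{equation}
In particular, $c(n\bi)=0$ for all $n>0$ if $\sigma i=i$ and $t_i>0$.

\section{Characters of the irreducible summands}\label{sec:char}

\subsection{The character formula}

Call an orbit \emph{imaginary} if $b_{ii}\le0$ and \emph{real} otherwise. A real orbit consists of rigid indices and is of one of two kinds:
\begin{itemize}
\item \emph{compact}, if $\sigma i\ne i$ and $a_{i,\sigma i}\in\{0,-1\}$, so that $b_{ii}\in\{2,1\}$;
\item \emph{noncompact}, if $\sigma i=i$, so that $b_{ii}=4$.
\end{itemize}
Let $r_i$ be the reflection in a real orbit $\bi$. These reflections generate a Weyl group $W$, and the noncompact ones generate a subgroup $W_0$. The group $W_0$ acts on $\sigma$-invariant vectors by
\[
r_j\circ d=d+(\lambda_j(d)+2)\epsilon_j .
\]
If $d$ has weight $\Lambda$, then $w\circ d$ has the same pairings with $L$ as $w\Lambda$. We write $N_{w\Lambda}=e^{w\Lambda}\ch V(w\circ d)/\ch\cH_J$.

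Call $d$ \emph{dominant} if $\Lambda\cdot\bi\ge0$ for all real orbits. For such $d$, let $W_\Lambda\subset W$ be generated by
\begin{itemize}
\item the $W_0$-conjugates of the compact $r_i$, on which we put $\chi=-1$, and
\item the noncompact $r_j$ that fix $\Lambda$, on which we put $\chi=1$.
\end{itemize}

\begin{Def}
A vector $\beta\in L_+$ is \emph{critical} for $d$ if it has one of the following forms. Each carries a coefficient $\kappa(\beta)$.
\begin{enumerate}
\item[(C1)] $\beta=n\bk$, where $\bk$ is imaginary, $\lambda_k=0$, and $n=1$ unless $b_{kk}=0$. Then $\kappa(\beta)$ is the coefficient of $x^n$ in
\[
\begin{cases}1&\text{if $\sigma k=k$ and $t_k=1$,}\\ \prod_{m\ \mathrm{odd}}(1-x^m)&\text{if $k$ is rigid and $b_{kk}=0$,}\\ 1-x&\text{otherwise.}\end{cases}
\]
\item[(C2)] $\beta=\bk+\sum\beta_i\bi$, where $\sigma k\ne k$ and $\lambda_k=0$. The sum is non-empty and runs over pairwise non-adjacent, $\sigma$-fixed imaginary orbits with $\lambda_i=b_{ik}<0$, and $\beta_i=1$ unless $b_{ii}=0$. Then $\kappa(\beta)=-1$.
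\item[(C3)] $\beta=n(\bi+\bk)$, where $i\ne k$ are $\sigma$-fixed, $t_i=t_k=q$, $b_{ik}=-4$, and $n=1$ unless both are rigid. Then $\kappa(\beta)$ is the coefficient of $x^n$ in $\prod_{m\ge1}(1-x^m)$.
\end{enumerate}
Here $n\ge1$. If every connected component of $\beta$ is critical, let $\kappa(\beta)$ be the product of their coefficients; in particular $\kappa(0)=1$. Otherwise put $\kappa(\beta)=0$.
\end{Def}

\begin{Thm}\label{thm:char}
Let $Q$, the duality and $J$ be arbitrary, and suppose that $m_d\ne0$.
\begin{enumerate}
\item For $w\in W_0$ we have $m_{w\circ d}=m_d$ and $N_{w\Lambda}=wN_\Lambda$. The orbit $W_0\circ d$ contains a dominant vector.
\item If $d$ is dominant, then $\chi$ extends to a character of $W_\Lambda$, and
\[
\ch V(d)=\ch\cH_J\cdot\sum_{\kappa(\beta)\ne0}\kappa(\beta)\sum_{w\in W_\Lambda/\mathrm{Stab}(\Lambda-\beta)}\chi(w)\,e^{w(\Lambda-\beta)-\Lambda}.
\]
\end{enumerate}
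\end{Thm}

The proof occupies the next three subsections.

\subsection{Reflections}

For a real orbit $\bi$, the series $\ch\cH_J/\ch\cH_{\{i,\sigma i\}}$ is $r_i$-invariant. Indeed, by Theorem \ref{thm:SV} it is a product over the positive roots outside the span of the simple roots indexed by $i$ and $\sigma i$. The longest element of the corresponding finite Weyl group permutes these roots and induces $r_i$ on $L$.

\begin{Lem}\label{lem:compact}
If $m_d\ne0$ and $\bi$ is compact, then $r_iN_\Lambda=-N_\Lambda$.
\end{Lem}

\begin{proof}
Put $g=-a_{i,\sigma i}\in\{0,1\}$. We first show that, for fixed $d'$,
\begin{equation}\label{eq:growth}
\dim\cM_{d'+l(\epsilon_i+\epsilon_{\sigma i})}=O(l^g)\qquad(l\to\infty).
\end{equation}
Up to finitely many choices, a self-dual representation of this dimension consists of linear maps $P'\to M_i\to P''$, with $P',P''$ fixed, and a reflexive form on $M_i$. The form is zero if $g=0$. If $g=1$, we label the orbit so that its arrow is $i\to\sigma i$.

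Let $K\subset M_i$ consist of the vectors that map to zero in $P''$ and are orthogonal to the image of $P'$. It has bounded codimension. Split off a complement $K_1$ to $\rad K$ in $K$. In $K_1^\perp$ the isotropic subspace $\rad K$ has bounded codimension, and hence so does $\rad K\cap\rad K_1^\perp$. So we can split off a further subspace of $K$, leaving a summand of bounded dimension that contains the image of $P'$. The part split off is just a space with a form, and there are $O(l^g)$ of these. This proves \eqref{eq:growth}.

By positivity, $V(d)$ is a direct sum of irreducible $\cB_{\{i,\sigma i\}}$-modules with $L$-homogeneous generators. Consider one of them, with generator of weight $\mu$. By Proposition \ref{prop:casimir}, its numerator is $e^\mu(1-cx^n)$, where $x=e^{-\bi}$, $n=2\mu\cdot\bi/b_{ii}$, and $c=0$ unless $n$ is a positive integer. Now
\[
\ch\cH_{\{i,\sigma i\}}=(1-x)^{-2}(1-x^2)^{-g}
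\]
has coefficients of order $l^{g+1}$. So \eqref{eq:growth} forces $c=1$, and the numerator is $e^\mu-e^{r_i\mu}$. Sum over the summands and use the invariance noted above.
\end{proof}

The next lemma uses Mathieu's twisted localization \cite{Ma}. Compare the treatment of non-integral reflections in \cite{KT}.

\begin{Lem}\label{lem:noncompact}
If $\bj$ is noncompact, then $r_jN_\Lambda=N_{r_j\Lambda}$ for every $\sigma$-invariant $d\in\mathbb Z^{Q_0}$.
\end{Lem}

\begin{proof}
Work over $\mathbb C$, and write $E=E_j$, $F=F_j$ and $V=V(t)$ with $t=t(d)$. The eigenvalues of $T_j$ are positive, so \eqref{eq:string} gives $V=\bigoplus_{n\ge0}F^n\ker E$. Put $\tilde V=\bigoplus_{n\in\mathbb Z}F^n\ker E$.

For each generator $y$ of $\cB_J$ there are $y_0,\dots,y_r\in\cB_J$ and Laurent polynomials $f_s$ such that, for large $n$,
\begin{equation}\label{eq:ore}
yF^n=\sum_sf_s(v^n)F^{n-s}y_s .
\end{equation}
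For $y=E_k$ or $T_k^{\pm1}$ this follows from \eqref{eq:rel}. For $y=F_k$ with $k\ne j$, take $y_0=F_k$ and $y_{s+1}=y_sF-v^{a_{jk}+2s}Fy_s$. The Serre relation says that this sequence terminates.

Thus, for $\eta\in\tilde V$ and large $n$, the vector $F^{-n}yF^n\eta$ is a Laurent polynomial in $v^n$. Evaluating it at $z\in\mathbb C^\times$ defines an action of $\cB_J$ on $\tilde V$, because the relations hold for infinitely many values of $z$. Choose $z^2=-q/t_j$. By \eqref{eq:string}, if $\eta\in\ker E$ has degree $\beta$, then in the new action
\[
E\,F^n\eta=\frac{z^2q^n-1}{q-1}\bigl(1-q^{\,n+\beta\cdot\bj/2}\bigr)F^{n-1}\eta .
\]
The first factor never vanishes. The second vanishes exactly when $F^n\eta$ has degree $r_j\beta$.

Let $V'\subset\tilde V$ be the subspace on which the new $E$ is locally nilpotent. It is a submodule, by the image of \eqref{eq:ore} under $\dagger$. We have just seen that the character of $\ker E|_{V'}$ is the $r_j$-reflection of that of $\ker E|_V$.

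The generator $\xi\in V'$ is killed by all $E_k$ and has eigenvalues $t_k'=(-q/t_j)^{a_{jk}}t_k$. So $V(t')$ is a subquotient of $V'$. Since $t'_j>0$, taking $\ker E$ is exact on these modules, and
\[
\ch\ker E|_{V(t')}\le r_j\ch\ker E|_{V(t)} .
\]
The map $t\mapsto t'$ is an involution, so equality holds.

Finally, $t'_k=(-1)^{a_{jk}}t_k(r_j\circ d)$. If $\sigma k=k$, then $a_{jk}$ is even. Otherwise the sign is removed by the automorphism that negates $E_k,F_k,T_k$ and fixes $E_{\sigma k},F_{\sigma k}$. Dividing by the invariant series $(1-e^{-\bj})\ch\cH_J$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}(1)]
Let $\bj$ be noncompact and put $\ch\cM=\sum_d\dim\cM_d\,y^d$. We claim that $(1-y^{2\epsilon_j})\ch\cM$ is invariant under $d\mapsto r_j\circ d$.

Fix the spaces at the vertices other than $j$, with their forms, and let $G$ be their isometry group. Let $\mathcal R$ be the $G$-set of structure maps away from $j$. The maps at $j$ amount to one linear map $f:P\to M_j$, where $P=\bigoplus_{u\to j}M_u$. Put $p=\dim P$ and $m=2-2\cE(\epsilon_j)$. Then $m=2,1,0$ according as $M_j$ is orthogonal, hermitian or symplectic, and $r_j$ replaces $d_j$ by $2p+m-d_j$. The generating series of non-degenerate spaces of this type is $(1+y_j)^m/(1-y_j^2)$, where $y_j=y^{\epsilon_j}$.

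Let $\mathcal Y_l$ be the set of pairs $(h,K)$, where $h$ is a possibly degenerate form of this type on $P$, $K\subset\rad h$, and $\operatorname{rk}h+2\dim(\rad h/K)=l$. By Witt's theorem, the isometry classes of pairs $(M_j,f)$ correspond to elements $(f^*\psi,\ker f)\in\mathcal Y_l$ together with the class of a non-degenerate space of dimension $d_j-l$. The contribution of our fixed spaces to $(1-y_j^2)\ch\cM$ is therefore a monomial in the other variables times
\[
(1+y_j)^m\sum_l|(\mathcal Y_l\times\mathcal R)/G|\,y_j^l .
\]
An automorphism of $\rad h$ fixes equally many subspaces of complementary dimensions, since a matrix is similar to its transpose. So $\mathcal Y_l$ and $\mathcal Y_{2p-l}$ have the same permutation character, and the claim follows from Burnside's lemma.

Specialize $e^{-\bi}$ to $y^{\alpha_i+\sigma\alpha_i}$, and put $K_d=y^d(1-y^{2\epsilon_j})\ch V(d)$. This series has non-negative coefficients and lowest term $y^d$. Theorem \ref{thm:decomp}, Lemma \ref{lem:noncompact} and the claim give
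\[
\sum_dm_dK_d=\sum_dm_dK_{r_j\circ d}.
\]
Hence $r_j\circ d\ge0$ whenever $m_d\ne0$, and comparing lowest terms gives $m_{r_j\circ d}=m_d$. A vector of least total dimension in $W_0\circ d$ has $\Lambda\cdot\bj\ge0$ for all noncompact $\bj$. For compact $\bi$ we have $\Lambda\cdot\bi>0$ by \eqref{eq:pos}.
\end{proof}

\subsection{Imaginary orbits}

Assume $m_d\ne0$. Call an imaginary orbit \emph{negative} if $\lambda_i<0$. By \eqref{eq:pos}, it is $\sigma$-fixed and has $t_i>0$. Such orbits have no counterpart for dominant weights of Borcherds algebras, and we need to bound $\lambda_i$ on them.

\begin{Lem}\label{lem:negative}
Let $\bi$ be negative. Then the duality is linear, and $\alpha_i=n_i\delta_i$ for a $\sigma$-invariant dimension vector $\delta_i$, where $\lambda_i=-2n_i$ and $n_i=1$ unless $b_{ii}=0$.
\end{Lem}

\begin{proof}
In the unitary case, $\lambda_i=-(d,\alpha_i)-\frac12a_{ii}\ge0$. So the duality is linear. Let $\delta=\alpha_i$ if $a_{ii}<0$, and otherwise let $\delta$ be the indivisible vector on the ray of $\alpha_i$. Write $\alpha_i=n_i\delta$. By \eqref{eq:E},
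\[
\lambda_i=n_i\bigl(-(d,\delta)-2\cE(\delta)\bigr),
\]
and $-(d,\delta)$ is even and non-negative. It therefore suffices to prove that $\cE(\delta)\le1$.

The support of $\delta$ is connected, since $F_i$ is primitive. For $0<\gamma<\delta$, write $\gamma_u=c_u\delta_u$. Following \cite{Ka80}, we have
\[
(\gamma,\delta-\gamma)=\sum_uc_u(1-c_u)\delta_u(\delta,\epsilon_u)-\sum_{u\to u'}\delta_u\delta_{u'}(c_u-c_{u'})^2<0 .
\]
So $\langle\gamma,\delta-\gamma\rangle<0$ or $\langle\delta-\gamma,\gamma\rangle<0$. The variety of representations of dimension $\delta$ with a chosen subrepresentation of dimension $\gamma$ has dimension $\langle\gamma,\delta-\gamma\rangle$ more than the representation space. Hence a general representation over $\overline{\mathbb F}_q$ has either no subrepresentation or no quotient of dimension $\gamma$.

Choose $U$ such that both $U$ and $SU$ are general in this sense, for all $\gamma$. Then every non-zero map $SU\to U$ is invertible, so $\cE(\delta)\le\dim\Hom(SU,U)\le1$.
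\end{proof}

Consequently, for negative $\bi$, the integer $b_{ik}$ is divisible by $2n_i$. It is divisible by $4n_i$ if $\sigma k=k$, and by $4n_in_k$ if $\bk$ is negative.

\begin{Lem}\label{lem:critical}
If $\beta$ is critical, then $c(\beta)=\kappa(\beta)$.
\end{Lem}

\begin{proof}
\emph{Elementary cases.} In (C1) with $\sigma k=k$, use \eqref{eq:string}. If $\sigma k\ne k$, the Gram matrix in degree $\bk$ has rank one, so $c(\bk)=-1$. If moreover $k$ is not rigid and $b_{kk}=0$, then $F_k$ and $F_{\sigma k}$ commute, and they agree on $\xi$. The module is then $\mathbb R[F_k]\xi$, with $E_kF_k^n\xi=2nF_k^{n-1}\xi$, and its numerator is $1-x$. In (C3) with $n=1$, all four entries of the Gram matrix of $F_iF_k\xi$ and $F_kF_i\xi$ equal $(1+q)^2/q$. So $c(\beta)=-1$.

\emph{Case} (C2). If $\beta_i=1$, then $a_{ii}$ does not enter the contravariant form in degrees at most $\beta$. So we may assume $a_{ii}=0$ for all the orbits $\bi$ in the sum. The corresponding $F_i$ generate a polynomial ring $\Pi$.

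Let $V^0$ and $V^1$ be the parts of the irreducible module of degree $0$ and $1$ in $\bk$. Put $c_i=v^{a_{ik}}<1$, so that $t_i=c_i^{-2}$. The commutator $[E_i,F_i]$ equals $1+c_i^{-2}$ on $V^0$ and $2$ on $V^1$. Hence $V^0\simeq\Pi$ and $V^1\simeq\Pi\otimes K$, where $K=\bigcap_i\ker E_i|_{V^1}$. Since $E_iF_l=c_iF_lE_i$ for $l\in\{k,\sigma k\}$, the space $K$ is spanned by the coefficients of
\[
u_l(z)=\exp\Bigl(-\tfrac12\sum_iz_i(c_i+c_i^{-1})F_i\Bigr)\,F_l\,\exp\Bigl(\sum_iz_iF_i\Bigr)\xi .
\]
By \eqref{eq:rel}, the pairing of $F_le^{\sum z_iF_i}\xi$ with $F_{l'}e^{\sum z'_iF_i}\xi$ is $\exp\sum z_iz'_i(1+c_i^{\mp2})$, with the upper sign when $l=l'$. Dividing by $\exp\sum\frac12z_iz_i'(c_i+c_i^{-1})^2$ gives
\[
(u_l(z),u_{l'}(z'))=\exp\Bigl(\pm\tfrac12\sum_iz_iz'_i(c_i^{-2}-c_i^2)\Bigr).
\]
In each degree this Gram matrix has rank one. So $\ch V^1=e^{-\bk}(\ch\Pi)^2$. By Theorem \ref{thm:SV}, the corresponding part of $\cH_J$ has character $2e^{-\bk}(\ch\Pi)^2$. The normalized numerator thus begins $1-e^{-\bk}\ch\Pi$, and $c(\beta)=-1$.

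\emph{The two affine cases.} It remains to treat (C1) with $k$ rigid and $b_{kk}=0$, and (C3) with both indices rigid. The numerator depends only on $v$, $\sigma$, $(a_{ij})$ and $t$. So we may compute it in the Hall module of, respectively,
\begin{itemize}
\item the Kronecker quiver, whose self-dual representations are pairs of alternating forms, or
\item the cyclic quiver with two symplectic vertices.
\end{itemize}
In both cases $\xi=[0]$ has the required parameters, and $\cE(n\delta)=n$ for $\delta=(1,1)$.

No indecomposable of either quiver is self-dual. Otherwise we would obtain a non-zero symplectic space $(P,h)$ with a cyclic self-adjoint operator $g$, namely the ratio of two members of the pencil or the composite of the two arrows. This is impossible, since $h(g^ru,g^su)=h(g^{r+s}u,u)=0$ for all $u$. By the Krull--Schmidt theorem for forms \cite[\S3]{QSS}, every self-dual representation is then hyperbolic and is determined by its underlying representation.

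Now $[U]\star[0]$ is a positive multiple of $[H(U)]$ plus classes of non-split extensions of $SU$ by $U$, which have smaller endomorphism rings. By induction, $\cM=\cH\star[0]$, so $\cM$ is irreducible over $\cB_I$. The non-rigid generators have degrees $n\delta$. They are adjacent to nothing and have $t_i=q^n$, so they do not affect the numerator, by \eqref{eq:factor} and \eqref{eq:string}. The numerator we seek is therefore
\[
\frac{\ch\cM}{\sum_\alpha\dim\cH_\alpha\,y^{\alpha+\sigma\alpha}}=\prod_{\{X,SX\}}\bigl(1-y^{\mathbf{dim}\,X+\mathbf{dim}\,SX}\bigr),
\]
where the product is over the pairs of indecomposables with $X\not\simeq SX$.

For the Kronecker quiver these are the preprojective--preinjective pairs, one for each odd multiple of $\delta$, and $x=y^\delta$. For the cyclic quiver they are the pairs of nilpotent strings of even length, one for each even multiple of $\delta$, and $x=y^{2\delta}$. This gives the two products in (C1) and (C3).
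\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:char}}

Let $d$ be dominant. For a word $w$ in the $r_i$, let $\bar w\in W_0$ be obtained by deleting the compact letters. By part (1) and Lemma \ref{lem:compact}, $wN_\Lambda=\pm N_{\bar w\Lambda}$, with one minus sign for each deleted letter. In particular $\chi$ is a character of $W_\Lambda$, and $wN_\Lambda=\chi(w)N_\Lambda$ for $w\in W_\Lambda$.

Let $e^\mu$ occur in $N_\Lambda$. Then $w\mu\le\bar w\Lambda\le\Lambda$ for every $w$. The coefficients of $\Lambda-w\mu$ are integers, except that in the unitary case the noncompact ones may be half-integers. Choose $w$ so that $\beta=\Lambda-w\mu$ has minimal height. Then $(\Lambda-\beta)\cdot\bi\ge0$ for all real $\bi$. We will show that every component of $\beta$ is critical.

First, no component of the support of $\beta$ is a single negative orbit $\bi$. Such an orbit would be orthogonal to $\Lambda-\bar w\Lambda$ and would be a component of the support of $\bar w\Lambda-w\mu$. By \eqref{eq:factor} and \eqref{eq:string}, $e^{w\mu}$ could not then occur in $N_{\bar w\Lambda}$.

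For $\bi$ in the support of $\beta$, put
\[
s_i=\sum_{\bk\ne\bi}\beta_k|b_{ik}|,\qquad
p_i=\beta_i\,(2\Lambda-\beta)\cdot\bi=\beta_i\bigl(2\lambda_i+(1-\beta_i)b_{ii}+s_i\bigr).
\]
Proposition \ref{prop:casimir} gives $\sum p_i=0$. There are three possibilities.
\begin{itemize}
\item If $\bi$ is real, then $p_i\ge0$. Equality forces $\bi$ to be noncompact, with $\Lambda\cdot\bi=\beta\cdot\bi=0$.
\item If $\bi$ is imaginary and $\lambda_i\ge0$, then $p_i\ge0$. Equality means that $\beta_i\bi$ is a component of type (C1).
\item If $\bi$ is negative, then $s_i$ is a positive multiple of $2n_i$, and $(1-\beta_i)b_{ii}$ is zero or at least $4n_i$. So $p_i\ge0$ unless $s_i=2n_i$ and $(1-\beta_i)b_{ii}=0$. In that case we call $\bi$ a \emph{leaf}.
\end{itemize}
A leaf $\bi$ has a unique neighbour $\bk$ in the support. It satisfies $\sigma k\ne k$, $\beta_k=1$ and $b_{ik}=\lambda_i$, and $p_i=-\beta_i|b_{ik}|$. Since $p_k=2\lambda_k+s_k$ and $\lambda_k\ge0$, the sum of $p_k$ and the $p_i$ of all leaves attached to $\bk$ is non-negative. It vanishes only when $\bk$ and its leaves form a component of type (C2).

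We have written $\sum p_i$ as a sum of non-negative terms, so all of them vanish. Any remaining component consists of negative and noncompact orbits, and on it
\[
(1-\beta_i)b_{ii}+s_i=4n_i\quad(\bi\text{ negative}),\qquad
s_j=4\beta_j,\quad t_j=q\quad(\bj\text{ noncompact}).
\]
Suppose it contains a negative orbit $\bi$. By the divisibility properties, $\bi$ has a unique neighbour $\bk$, with $\beta_k=1$ and $b_{ik}=-4n_i$. The equation at $\bk$ then shows that $\bi$ is its only neighbour and that $\beta_i=n_i=1$, with $n_k=1$ if $\bk$ is negative.

Suppose instead that all its orbits are noncompact. An orbit $\bj$ with minimal $\beta_j$ then has a unique neighbour $\bk$, with $b_{jk}=-4$ and $\beta_k=\beta_j$. The same applies to $\bk$. In both cases the component has the form (C3), provided that its coefficients are integers.

Every noncompact orbit in the support of $\beta$, and hence in that of $\Lambda-\bar w\Lambda$, is orthogonal to $\Lambda$. This forces $\bar w\Lambda=\Lambda$. Indeed, otherwise a shortest element of $W_0$ taking $\Lambda$ to $\bar w\Lambda$ would end in a letter $r_j$ with $\Lambda\cdot\bj>0$, and $\bar w\Lambda\le r_j\Lambda$. So $\beta\in L_+$, and all its components are critical. Moreover, $\bar w$ is a product of noncompact $r_j$ fixing $\Lambda$, and $w\bar w^{-1}$ is a product of $W_0$-conjugates of compact $r_i$. Thus $w\in W_\Lambda$.

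Conversely, suppose that all components of $\beta$ are critical. Then $c(\beta)=\kappa(\beta)$ by \eqref{eq:factor} and Lemma \ref{lem:critical}. Also $(\Lambda-\beta)\cdot\bi\ge0$ for all real $\bi$. This is clear outside the support and in (C3), and for a real $\bk$ in (C2) the value is $s_k-\frac12b_{kk}>0$. So distinct $\beta$ give distinct $W$-orbits, and the formula follows. \qed

\subsection{Multiplicities and examples}

With $e^{-\bi}=y^{\alpha_i+\sigma\alpha_i}$, the identity $\ch\cM=\sum_dm_dy^d\ch V(d)$ is a unitriangular system for the $m_d$. Theorem \ref{thm:char} makes its coefficients explicit. In the absence of critical vectors it can be solved at once.

\begin{Prop}\label{prop:mult}
Suppose that the graph of $Q$ has no loops or multiple edges, and let $J=Q_0$. For dominant $d$, the multiplicity $m_d$ is the coefficient of $y^d$ in
\[
\ch\cM\cdot\prod_{\alpha>0}(1-y^{\alpha+\sigma\alpha})^{\operatorname{mult}\alpha},
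\]
where the product is over the positive roots of $\mathfrak g_Q$.
\end{Prop}

\begin{proof}
The series is the sum of the numerators of all summands, and there are no critical vectors. So for dominant $\Lambda$ and $w\in W_0$, the exponents of $N_{w\Lambda}$ lie in $W\Lambda$ and are at most $w\Lambda$. The only dominant element of $W\Lambda$ is $\Lambda$, and it occurs only when $w\Lambda=\Lambda$.
\end{proof}

\begin{Ex}
Consider orthogonal representations of $\bullet\to\bullet\to\bullet$. Let $x_0$ and $x_1$ correspond to the middle and outer orbits. The dominant cuspidal dimensions $(0,0,0)$, $(0,1,0)$ and $(1,2,1)$ have multiplicities $1,2,2$, and their numerators are
\[
(1-x_1)(1-x_0^3x_1^3),\qquad(1-x_1^2)(1-x_0^2x_1^2),\qquad(1-x_1)(1-x_0x_1).
\]
The noncompact reflection takes $(0,0,0)$ to $(0,2,0)$ and so gives a sixth summand. It is generated by the anisotropic plane at the middle vertex, which should be added to the list in the last example of \cite{Y1}.
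\end{Ex}

\begin{Ex}
Give the middle vertex of the same quiver a symplectic form and a self-adjoint loop. Let $J$ consist of the outer orbit $\bk$ and all generators supported at the middle vertex, and take $d=0$. The latter generators are all negative, and they produce infinitely many vectors of type (C2). The part of $V(0)$ of degree one in $\bk$ has as its series the square of the Hilbert series of the Hall algebra of the Jordan quiver. This agrees with Kato's parametrization of the orbits in the exotic nilpotent cone by pairs of partitions \cite{Kt}.
\end{Ex}

\begin{Rem}
Let $Q$ be loopless with no $\sigma$-fixed vertex, and let $\lambda$ be a $\sigma$-invariant dominant integral weight. Adjoin vertices $\infty$ and $\sigma\infty$, with $\lambda_i$ arrows from $\infty$ to one vertex of each orbit $\bi$, and their duals. For the orthogonal duality and $J=Q_0$, the element $[H(S_\infty)]$ generates the specialization of the Enomoto--Kashiwara module $V_\sigma(\lambda)$. The formula of Theorem \ref{thm:char} is then independent of $q$. It therefore also gives the character of $V_\sigma(\lambda)$ over $\mathbb Q(v)$, which is the module categorified in \cite{VV}.
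\end{Rem}

\footnotesize
\begin{thebibliography}{99}
\bibitem{Be} D. Bertrand, Extensions panach\'ees autoduales, \emph{J. K-Theory} 11 (2013).
\bibitem{Bo} R. Borcherds, Generalized Kac--Moody algebras, \emph{J. Algebra} 115 (1988).
\bibitem{BS} T. Bozec and O. Schiffmann, Counting absolutely cuspidals for quivers, \emph{Math. Z.} 292 (2019).
\bibitem{BH} C. Bu and L. Hennecart, Mackey formulas for smooth stacks, arXiv:2610.29970.
\bibitem{DL} S. DeHority and A. Latyntsev, Orthosymplectic modules of cohomological Hall algebras, arXiv:2501.06643.
\bibitem{En} N. Enomoto, A quiver construction of symmetric crystals, \emph{Int. Math. Res. Not.} (2009).
\bibitem{EK} N. Enomoto and M. Kashiwara, Symmetric crystals for $\mathfrak{gl}_\infty$, \emph{Publ. Res. Inst. Math. Sci.} 44 (2008).
\bibitem{Gr} J. A. Green, Hall algebras, hereditary algebras and quantum groups, \emph{Invent. Math.} 120 (1995).
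\bibitem{SGA} A. Grothendieck, Mod\`eles de N\'eron et monodromie, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, 1972.
\bibitem{Ka80} V. Kac, Infinite root systems, representations of graphs and invariant theory, \emph{Invent. Math.} 56 (1980).
\bibitem{Ka} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{KT} M. Kashiwara and T. Tanisaki, Characters of irreducible modules with non-critical highest weights over affine Lie algebras, arXiv:math/9903123.
\bibitem{Kt} S. Kato, An exotic Deligne--Langlands correspondence for symplectic groups, \emph{Duke Math. J.} 148 (2009).
\bibitem{vL} M. van Leeuwen, An application of Hopf-algebra techniques to representations of finite classical groups, \emph{J. Algebra} 140 (1991).
\bibitem{Ma} O. Mathieu, Classification of irreducible weight modules, \emph{Ann. Inst. Fourier} 50 (2000).
\bibitem{Pr} T. Prze\'zdziecki, Representations of orientifold Khovanov--Lauda--Rouquier algebras and the Enomoto--Kashiwara algebra, arXiv:2110.01473.
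\bibitem{QSS} H.-G. Quebbemann, W. Scharlau and M. Schulte, Quadratic and Hermitian forms in additive and abelian categories, \emph{J. Algebra} 59 (1979).
\bibitem{Ri} C. M. Ringel, Hall algebras and quantum groups, \emph{Invent. Math.} 101 (1990).
\bibitem{SV} B. Sevenhant and M. Van den Bergh, A relation between a conjecture of Kac and the structure of the Hall algebra, \emph{J. Pure Appl. Algebra} 160 (2001).
\bibitem{VV} M. Varagnolo and E. Vasserot, Canonical bases and affine Hecke algebras of type B, \emph{Invent. Math.} 185 (2011).
\bibitem{Y1} M. B. Young, The Hall module of an exact category with duality, arXiv:1212.0531.
\bibitem{Y2} M. B. Young, Degenerate versions of Green's theorem for Hall modules, arXiv:1810.08238.
\end{thebibliography}

\end{document}
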